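# Vortex compactness without the ball construction: a short proof of the De Luca–Scala–Van Goethem theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Luca, Scala and Van Goethem proved compactness and Γ-convergence, at the scale $|\log\varepsilon|$, for a Mumford–Shah energy of circle-valued maps. We give a short, self-contained proof. We consider the winding numbers of the map on all circles at once. Plancherel's theorem bounds their squares by the energy, with the sharp constant. The inequality $|n|\le n^2$ for integers turns this into a sharp mass bound for a mollified Jacobian. No balls are selected, grown or merged, and no result from vortex theory is used. The proof also covers jump sets that reach the boundary, and the surface energies $\int_{S_u}|u^+-u^-|^\alpha$ for $0\le\alpha\le1$.

## 1. The theorem

Let $\Omega\subset\mathbb R^2$ be a bounded open set with Lipschitz boundary, and regard $\mathbb S^1$ as a subset of $\mathbb C$. Let $u\in SBV^2(\Omega;\mathbb S^1)$. Its derivative is
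$$Du=\nabla u\,dx+D^su,\qquad \nabla u\in L^2,\qquad D^su=(u^+-u^-)\,\nu\,\mathcal H^1|_{S_u}.$$
Define the real vector field $j(u)=\operatorname{Im}(\bar u\nabla u)=u^1\nabla u^2-u^2\nabla u^1$.

The weak Jacobian of [DSV] is $\frac12\operatorname{curl}(u^1Du^2-u^2Du^1)$, where $u$ is given the value $\frac12(u^++u^-)$ on $S_u$. Explicitly,
$$Ju=\tfrac12\operatorname{curl}\Big(j(u)\,dx+\operatorname{Im}\big(\overline{u^-}\,u^+\big)\,\nu\,\mathcal H^1|_{S_u}\Big).\tag{1}$$
The flat norm of a distribution $T$ is
$$\|T\|_{\rm flat}=\sup\big\{\langle T,\varphi\rangle:\ \varphi\in C_c^\infty(\Omega),\ \|\varphi\|_\infty+\|\nabla\varphi\|_\infty\le1\big\}.\tag{2}$$
Let $X(\Omega)$ be the set of finite sums of Dirac masses in $\Omega$ with integer weights.

Fix an open set $\Omega'\subseteq\Omega$. If $u\in SBV^2(\Omega;\mathbb S^1)$ and $\overline{S_u}\subset\overline{\Omega'}$, put
$$\mathcal F_\varepsilon(u)=\frac12\int_\Omega|\nabla u|^2\,dx+\frac1\varepsilon P(u).$$
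Put $\mathcal F_\varepsilon=+\infty$ elsewhere in $L^2(\Omega;\mathbb R^2)$. The surface term is either
$$P(u)=\mathcal H^1(\overline{S_u})\qquad\text{or}\qquad P(u)=\int_{S_u}|u^+-u^-|^\alpha\,d\mathcal H^1\quad\text{for a fixed }\alpha\in[0,1].$$

**Theorem.** *The following hold as $\varepsilon\to0$.*

**(i) Compactness.** *If $\mathcal F_\varepsilon(u_\varepsilon)\le K|\log\varepsilon|$ for a constant $K$, then along a subsequence $\|Ju_\varepsilon-\pi\mu\|_{\rm flat}\to0$ for some $\mu\in X(\Omega)$. Moreover, $\operatorname{supp}\mu\subset\overline{\Omega'}$.*

**(ii) Lower bound.** *If $\mu\in X(\Omega)$ and $\|Ju_\varepsilon-\pi\mu\|_{\rm flat}\to0$, then*
$$\pi|\mu|(\Omega)\le\liminf_{\varepsilon\to0}\frac{\mathcal F_\varepsilon(u_\varepsilon)}{|\log\varepsilon|}.$$

**(iii) Upper bound.** *For every $\mu\in X(\Omega)$ with $\operatorname{supp}\mu\subset\overline{\Omega'}$ there are maps $u_\varepsilon$ with $\|Ju_\varepsilon-\pi\mu\|_{\rm flat}\to0$ and*
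$$\limsup_{\varepsilon\to0}\frac{\mathcal F_\varepsilon(u_\varepsilon)}{|\log\varepsilon|}\le\pi|\mu|(\Omega).$$

The main theorem of [DSV], Theorem 3.1 there, is the case $P(u)=\mathcal H^1(\overline{S_u})$ and $\Omega'\subset\subset\Omega$.

The arXiv version of [DSV] states (iii) without the support condition, but uses it tacitly: its recovery maps jump next to the atoms of $\mu$. By the last assertion of (i), the condition is necessary. For $\Omega'=\Omega$, which we allow, (iii) holds for every $\mu\in X(\Omega)$.

### Previous proofs

For the Ginzburg–Landau energy, the analogous theorem is due to Jerrard and Soner [JS] and to Alberti, Baldo and Orlandi [ABO]. Alicandro and Ponsiglione [AP] gave a short proof. These proofs rest on the ball construction of Jerrard [J] and Sandier [S].

The proof in [DSV] covers $\overline{S_u}$ by balls, and quotes the ball construction together with the compactness theorem and lower bound of [AP]. It then compares $Ju_\varepsilon$ with the resulting atomic measure. The compactness argument has seven steps, including a recursive elimination of dipoles and a selection of good level sets.

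Crismale, De Luca and Scala [CDS] replaced $\mathcal H^1(\overline{S_u})$ by $\mathcal H^1(S_u)$, which is the case $\alpha=0$. They also treated higher energy regimes, which we do not consider. Their argument adds a new density theorem in $SBV^p(\Omega;\mathbb S^1)$ to the ball machinery of [DSV]. I know of no earlier proof that avoids this machinery.

### What is new

The main contribution is the proof of (i) and (ii). Three short integral estimates replace the ball construction, the theorem of [AP], the dipole elimination and the density theorem. Only textbook analysis is quoted.

The estimates involve the jump only through $\int_{S_u}|u^+-u^-|\,d\mathcal H^1$, and do not depend on where it lies. So the hypothesis $\Omega'\subset\subset\Omega$ is not needed, and the exponents $0<\alpha\le1$ require no extra work. The case $\alpha>0$ was raised as a problem in the introduction of [DSV]. Section 6 shows that the theorem fails for $\alpha>1$.

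Some ingredients have known ancestors.

- Lemma 1 is a Fourier form of the decomposition of the Coulomb kernel over balls, due to Fefferman and de la Llave [FL] and generalized in [HS]. That decomposition is used there to bound Coulomb energies by counting the charges in each ball.
- Lemma 3 adapts the familiar estimate of $Ju-Jv$ by $\|u-v\|_2(\|\nabla u\|_2+\|\nabla v\|_2)$; see [ABO, BN].
- The recovery maps are a variant of those in [DSV].

## 2. Notation and standard facts

Write $x^\perp=(-x_2,x_1)$ and $e_\theta=(\cos\theta,\sin\theta)$. Thus $\langle\operatorname{curl}j,\varphi\rangle=-\int j\cdot\nabla^\perp\varphi$. Let
$$\Omega_r=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>r\}.$$
Constants $C$ depend only on $\Omega$. We use the regularity of $\partial\Omega$ only through the bound $|\Omega\setminus\Omega_r|\le Cr$.

We need two standard facts about $BV$ functions [AFP, Chapter 3].

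- **Product rule.** If $f,g$ are complex $BV$ functions on an open set and $|f|,|g|\le1$, then $fg\in BV$, $\nabla(fg)=f\nabla g+g\nabla f$ and $|D^s(fg)|\le|D^sf|+|D^sg|$.
- **Translations.** If $f\in BV(\Omega)$ and $|h|<r$, then $\int_{\Omega_r}|f(x+h)-f(x)|\,dx\le r\,|Df|(\Omega)$.

Fix $u\in SBV^2(\Omega;\mathbb S^1)$. Let $j$ be a Borel representative of $j(u)$, extended by zero to $\mathbb R^2$. The product rule applied to $\bar uu=1$ gives $\operatorname{Re}(\bar u\nabla u)=0$, so
$$\nabla u=iu\,j\quad\text{a.e. in }\Omega.\tag{3}$$
Set
$$E=\frac12\int_\Omega|\nabla u|^2=\frac12\int|j|^2,\qquad s=|D^su|(\Omega),\qquad \omega=\frac1{2\pi}\operatorname{curl}j.$$
Since $|\operatorname{Im}(\overline{u^-}u^+)|\le|u^+-u^-|\le2$, we have
$$s\le2P(u),\qquad\|Ju-\pi\omega\|_{\rm flat}\le s/2.\tag{4}$$

Our main object is the **winding number** on the circle $\partial B_r(x)$:
$$d_r(x)=\frac r{2\pi}\int_0^{2\pi}j(x+re_\theta)\cdot e_\theta^\perp\,d\theta.$$
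For each $r>0$ it is defined for a.e. $x\in\mathbb R^2$, and
$$\|d_r\|_2\le r\|j\|_2,\qquad d_r=\omega*\mathbf 1_{B_r}.\tag{5}$$
The inequality is Minkowski's. The identity is Stokes' theorem for smooth $j$, and follows in general by density in $L^2$. Finally, put
$$m_r=\frac{d_r}{\pi r^2}\,\mathbf 1_{\Omega_r}.$$
By (5), on $\Omega_r$ the function $m_r$ is the average of $\omega$ over discs of radius $r$.

## 3. Three estimates

The first estimate says that the energy controls the squares of the winding numbers.

**Lemma 1.** $\displaystyle\int_0^\infty\Big(\frac1{r^2}\int_{\mathbb R^2}d_r^2\,dx\Big)\frac{dr}r\le E.$

*Proof.* Let $\mathsf J_0,\mathsf J_1$ be the usual Bessel functions, so that
$$\frac1{2\pi}\int_0^{2\pi}e^{it\cos\theta}\cos\theta\,d\theta=i\,\mathsf J_1(t).$$
Take the Fourier transform of $d_r$ in $x$. Measuring $\theta$ from the direction of $\xi$, we find
$$\widehat{d_r}(\xi)=\widehat j(\xi)\cdot\frac r{2\pi}\int_0^{2\pi}e^{ir\xi\cdot e_\theta}\,e_\theta^\perp\,d\theta=ir\,\mathsf J_1(r|\xi|)\;\widehat j(\xi)\cdot\frac{\xi^\perp}{|\xi|}.$$
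By Plancherel's theorem and the substitution $t=r|\xi|$, the integral in the lemma is at most
$$\|j\|_2^2\int_0^\infty\mathsf J_1(t)^2\,\frac{dt}t.$$
The relations $\mathsf J_0'=-\mathsf J_1$ and $\mathsf J_1'=\mathsf J_0-\mathsf J_1/t$ give $\mathsf J_1^2/t=-\frac12(\mathsf J_0^2+\mathsf J_1^2)'$. Since $\mathsf J_0(0)=1$ and $\mathsf J_1(0)=0$, the last integral is at most $\frac12$. ∎

The second estimate says that the winding numbers are nearly integers.

**Lemma 2.** *For every $r>0$,* $\displaystyle\int_{\Omega_r}|\sin(\pi d_r)|\,dx\le\pi rs.$

*Proof.* Let $\rho_k$ be standard mollifiers supported in $B_{1/k}$. On $\Omega_{1/k}$ put $v_k=u*\rho_k$ and $g_k=\nabla v_k-iv_kj$. By (3),
$$g_k=(D^su)*\rho_k+i\big((uj)*\rho_k-v_kj\big).$$
Both $(uj)*\rho_k$ and $v_kj$ tend to $uj$ in $L^1$. Hence $\limsup_k\int_{\Omega_{1/k}}|g_k|\le s$.

For a.e. $x\in\Omega_{r+1/k}$, the field $j$ is integrable along the circle $\gamma(\theta)=x+re_\theta$. For such $x$, the function
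$$f(\theta)=v_k(\gamma(\theta))\exp\Big(-i\int_0^\theta j(\gamma(t))\cdot\gamma'(t)\,dt\Big)$$
is absolutely continuous, and $|f'|\le r|g_k(\gamma)|$. Therefore
$$2\,|v_k(x+re_0)|\,|\sin(\pi d_r(x))|=|f(2\pi)-f(0)|\le r\int_0^{2\pi}|g_k(x+re_\theta)|\,d\theta.$$
Integrate over $x\in\Omega_{r+1/k}$. The right side gives at most $2\pi r\int_{\Omega_{1/k}}|g_k|$. Since $|v_k|\to1$ a.e. in $\Omega$, Fatou's lemma concludes the proof. ∎

The third estimate says that averaging moves $\omega$ only slightly in the flat norm.

**Lemma 3.** *For $0<r\le1$,* $\ \|\omega-m_r\|_{\rm flat}\le C\big(s+\sqrt r\,(1+E)\big).$

*Proof.* Let $\varphi$ be a test function as in (2). Then $|\varphi|\le\operatorname{dist}(\cdot,\partial\Omega)$. Choose $\eta\in C_c^\infty(\Omega_r;[0,1])$ with $\eta=1$ on $\Omega_{2r}$ and $|\nabla\eta|\le C/r$. Write $\varphi=\psi+\zeta$ with $\psi=\eta\varphi$. Then
$$|\nabla\psi|+|\nabla\zeta|\le C,\qquad|\zeta|\le2r,\qquad\zeta=0\ \text{ on }\Omega_{2r}.$$

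*The boundary part.* By (5), $\|m_r\|_2\le\|j\|_2/r$. Since $|\Omega\setminus\Omega_{2r}|\le Cr$,
$$|\langle\omega-m_r,\zeta\rangle|\le\|j\|_2\|\nabla\zeta\|_2+\|m_r\|_2\|\zeta\|_2\le C\sqrt r\,\|j\|_2\le C\sqrt r\,(1+E).$$

*The interior part.* Write $f^h=f(\cdot+h)$. By (5), $2\pi\langle\omega-m_r,\psi\rangle$ is the average over $h\in B_r$ of
$$I(h)=\int(j^h-j)\cdot\nabla^\perp\psi\,dx.$$
On $\Omega_r$ consider $w=u^h\bar u$. The product rule and (3) give
$$\nabla w=iw\,(j^h-j),\qquad|D^sw|(\Omega_r)\le2s.$$
Since $\operatorname{div}\nabla^\perp\psi=0$, we have $\int\nabla^\perp\psi\cdot dDw=0$. Thus
$$\Big|\int w\,(j^h-j)\cdot\nabla^\perp\psi\,dx\Big|=\Big|\int\nabla^\perp\psi\cdot dD^sw\Big|\le Cs.$$
Also $|1-w|^2=|u^h-u|^2\le2|u^h-u|$, so $\|1-w\|_{L^2(\Omega_r)}^2\le2r|Du|(\Omega)$. Insert $1=w+(1-w)$ in $I(h)$ and use the Cauchy–Schwarz inequality:
$$|I(h)|\le Cs+C\|j\|_2\sqrt{r\,|Du|(\Omega)}\le Cs+C\sqrt r\,\big(E+|Du|(\Omega)\big).$$
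Finally, $|Du|(\Omega)=\|j\|_1+s\le C(1+E)+s$. ∎

## 4. Compactness and the lower bound

Write $L=|\log\varepsilon|$ and assume $\mathcal F_\varepsilon(u_\varepsilon)\le KL$. An index $\varepsilon$ marks the objects of Section 2 associated with $u_\varepsilon$. By (4),
$$E_\varepsilon\le KL,\qquad s_\varepsilon\le2K\varepsilon L,\qquad\|Ju_\varepsilon-\pi\omega_\varepsilon\|_{\rm flat}\to0.\tag{6}$$

**Step 1: a good radius.** For small $\varepsilon$, the interval $[\varepsilon L^2,L^{-3}]$ has measure $L-5\log L>0$ with respect to $dr/r$. By Lemma 1 it contains a radius $r=r_\varepsilon$ such that
$$\frac1{r^2}\int(d_r^\varepsilon)^2\,dx\le\frac{E_\varepsilon}{L-5\log L}.$$
Put $\mu_\varepsilon=m^\varepsilon_{r_\varepsilon}$. Every real number $t$ satisfies
$$|t|\le t^2+|\sin\pi t|.$$
Indeed, this is clear for $|t|\ge1$, and for $0\le t\le1$ we have $t-t^2\le\min\{t,1-t\}\le\sin\pi t$.

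Apply this inequality to $t=d_r^\varepsilon(x)$ and integrate over $\Omega_r$. Lemma 2, (6) and $r\ge\varepsilon L^2$ give
$$\pi\|\mu_\varepsilon\|_{L^1}=\frac1{r^2}\int_{\Omega_r}|d_r^\varepsilon|\,dx\le\frac{E_\varepsilon}{L-5\log L}+\frac{\pi s_\varepsilon}r=\frac{E_\varepsilon}L+o(1).\tag{7}$$
Lemma 3, (6) and $r\le L^{-3}$ give
$$\|\omega_\varepsilon-\mu_\varepsilon\|_{\rm flat}\to0.\tag{8}$$

**Step 2: passing to the limit.** By (7), a subsequence of $\mu_\varepsilon$ converges weakly* in the dual of $C_0(\Omega)$ to a finite signed measure $\mu$. By the Arzelà–Ascoli theorem, the test functions in (2) form a relatively compact subset of $C_0(\Omega)$. The convergence is therefore uniform on them, that is, $\|\mu_\varepsilon-\mu\|_{\rm flat}\to0$.

By (6), (7), (8) and the lower semicontinuity of the total variation, along this subsequence
$$\|\omega_\varepsilon-\mu\|_{\rm flat}\to0,\qquad\|Ju_\varepsilon-\pi\mu\|_{\rm flat}\to0,\qquad\pi|\mu|(\Omega)\le\liminf\frac{E_\varepsilon}L.\tag{9}$$

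**Step 3: almost every disc has integer measure.** Fix $\rho>0$, and let $g\in C_c^\infty(\Omega_\rho)$ with $|g|\le1$. The function $\varphi=g*\mathbf 1_{B_\rho}$ belongs to $C_c^\infty(\Omega)$, with $|\varphi|\le\pi\rho^2$ and $|\nabla\varphi|\le2\pi\rho$. By (5),
$$\int g(x)\big(d^\varepsilon_\rho(x)-\mu(B_\rho(x))\big)\,dx=\langle\omega_\varepsilon-\mu,\varphi\rangle\le(\pi\rho^2+2\pi\rho)\,\|\omega_\varepsilon-\mu\|_{\rm flat}.$$
Taking the supremum over $g$ shows that $d_\rho^\varepsilon\to\mu(B_\rho(\cdot))$ in $L^1(\Omega_\rho)$. Since $s_\varepsilon\to0$, Lemma 2 yields
$$\mu(B_\rho(x))\in\mathbb Z\quad\text{for every }\rho>0\text{ and a.e. }x\in\Omega_\rho.\tag{10}$$

**Step 4: $\mu\in X(\Omega)$.** Fix $a\in\Omega$ and let $z=\mu(\{a\})$. By (10), the point $a$ lies in arbitrarily small discs of integer measure. Their measures tend to $z$, so $z\in\mathbb Z$.

Let $\sigma=\mu-z\delta_a$. Choose $R>0$ with $B_R(a)\subset\Omega$ and $|\sigma|(B_R(a))<1$. For $\rho<R$ and a.e. $x\in B_{R-\rho}(a)$, the number $\sigma(B_\rho(x))$ is an integer of modulus less than $1$, so it is zero. As $\rho\to0$, the functions $\sigma(B_\rho(\cdot))/(\pi\rho^2)$ converge to $\sigma$ in distributions. Hence $\sigma=0$ in $B_R(a)$.

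Thus $\mu$ is, near each point, an integer multiple of a Dirac mass. Since $|\mu|(\Omega)<\infty$, it follows that $\mu\in X(\Omega)$.

**Proof of (i).** Only the support of $\mu$ remains. On $\Omega\setminus\overline{\Omega'}$ the map $u_\varepsilon$ is of class $H^1$, so there $Ju_\varepsilon=\det\nabla u_\varepsilon$. This determinant vanishes, because $\nabla u_\varepsilon$ has rank at most one by (3). Hence $\operatorname{supp}\mu\subset\overline{\Omega'}$. ∎

**Proof of (ii).** We may assume that the lower limit is finite, and pass to a sequence along which it is a limit. Steps 1 and 2 then apply. The measure in (9) is the given $\mu$, because distributional limits are unique. Since $E_\varepsilon\le\mathcal F_\varepsilon(u_\varepsilon)$, the inequality in (9) proves (ii). ∎

## 5. The upper bound

Define
$$U_\varepsilon(\rho e_\theta)=\exp\big(i\theta\min\{\rho/\varepsilon,1\}\big),\qquad\rho>0,\quad-\pi<\theta\le\pi.$$
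This map is Lipschitz on the open upper and lower half-planes, and continuous off the segment $[-\varepsilon,0]\times\{0\}$. So it is locally in $SBV^2$, with jump set inside that segment. The field $j_\varepsilon=j(U_\varepsilon)$ satisfies
$$j_\varepsilon(x)=\frac{x^\perp}{|x|^2}\quad\text{for }|x|>\varepsilon,\qquad|j_\varepsilon(x)|\le\frac{\sqrt{1+\pi^2}}\varepsilon\le\frac4\varepsilon\quad\text{for }|x|<\varepsilon.$$
In particular, $|j_\varepsilon(x)|\le4/|x|$ a.e.

First let $\mu=\sum_{k=1}^Nz_k\delta_{a_k}$, with $z_k=\pm1$ and distinct points $a_k\in\Omega'$. Put
$$u_\varepsilon(x)=\prod_{k=1}^NU_\varepsilon(x-a_k)^{z_k},\qquad\text{so that}\qquad j(u_\varepsilon)=\sum_{k=1}^Nz_k\,j_\varepsilon(\cdot-a_k).$$
For small $\varepsilon$ we have $\overline{S_{u_\varepsilon}}\subset\Omega'$ and $P(u_\varepsilon)\le2N\varepsilon$.

Expand the square in $\frac12\int_\Omega|j(u_\varepsilon)|^2$. Each of the $N$ diagonal terms is at most $8\pi+\pi\log(\operatorname{diam}\Omega/\varepsilon)$. Each cross term is at most
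$$16\int_\Omega\frac{dx}{|x-a_k|\,|x-a_l|},$$
which is finite because $a_k\ne a_l$. Thus
$$\mathcal F_\varepsilon(u_\varepsilon)\le\pi N|\log\varepsilon|+O(1).$$

By dominated convergence, $j(u_\varepsilon)$ tends in $L^1(\Omega)$ to $\sum_kz_k(x-a_k)^\perp/|x-a_k|^2$, whose curl is $2\pi\mu$. Hence $\|\omega_\varepsilon-\mu\|_{\rm flat}\to0$, and (4) gives $\|Ju_\varepsilon-\pi\mu\|_{\rm flat}\to0$.

Now let $\mu\in X(\Omega)$ be any measure supported in $\overline{\Omega'}$, and let $N=|\mu|(\Omega)$. Split its atoms into $N$ unit charges and move these to nearby distinct points of $\Omega'$. This gives measures $\mu^n$ of the kind just treated, with $\|\mu^n-\mu\|_{\rm flat}\to0$. Let $u_\varepsilon^n$ be the corresponding maps. Choose $\varepsilon_n$ strictly decreasing to $0$ such that, for all $\varepsilon\le\varepsilon_n$,
$$\|Ju_\varepsilon^n-\pi\mu^n\|_{\rm flat}\le\frac1n,\qquad\frac{\mathcal F_\varepsilon(u_\varepsilon^n)}{|\log\varepsilon|}\le\pi N+\frac1n.$$
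Set $u_\varepsilon=u^n_\varepsilon$ for $\varepsilon_{n+1}<\varepsilon\le\varepsilon_n$. This proves (iii) and completes the proof of the theorem. ∎

## 6. The restriction $\alpha\le1$ is necessary

Let $\alpha>1$ and $\Omega=\Omega'=B_1(0)$. Let $v_n$ equal $e^{2\pi ik/n}$ on the sector $2\pi k/n<\arg x<2\pi(k+1)/n$, for $k=0,\dots,n-1$. Then $\nabla v_n=0$, and
$$\int_{S_{v_n}}|v_n^+-v_n^-|^\alpha\,d\mathcal H^1\le n\Big(\frac{2\pi}n\Big)^\alpha\to0.$$
In (1), each of the $n$ radii contributes $\frac12\sin(2\pi/n)\,\delta_0$. So
$$Jv_n=\frac n2\sin\Big(\frac{2\pi}n\Big)\,\delta_0\to\pi\delta_0.$$
If $n(\varepsilon)\to\infty$ fast enough, then $\mathcal F_\varepsilon(v_{n(\varepsilon)})\to0$. Hence (ii) fails for $\alpha>1$.
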